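\documentclass[prl,preprint,amsmath,amssymb]{revtex4}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\E{\mathbb{E}}
\def\C{\mathcal{C}}

\begin{document}

\title{Relativistic transformation of Lyapunov spectra in fields and extended systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known transformation law for Lyapunov exponents (LEs) divides all of them by one time-dilation factor. It does not extend to fields, for which observers disagree on which events make up a state. We derive the law that replaces it for causal dynamics on any bounded, statistically homogeneous background, and we answer three questions: how the spectrum changes under a boost, what accelerated observers measure, and whether further laws exist. The spectra of all inertial observers are generated by a single convex function of a spacetime covector, and the sum of the positive LEs per unit volume is a Lorentz scalar. Under a finiteness condition, which we verify for semilinear wave equations, the same scalar governs the growth between arbitrary slices, including those of Rindler observers. Up to approximation, convexity and causal monotonicity are the only constraints.
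\end{abstract}

\maketitle

The dependence of chaos on the observer is well understood for a single orbit with finitely many degrees of freedom. If a solution of
\beq\label{DS}
d{\bf X}/dt={\bf F}({\bf X})
\eeq
is described in a new time, $d\tau=\Lambda({\bf X})dt$, its Lyapunov exponents (LEs) become
\beq\label{old}
\lambda_i^\tau=\lambda_i^t/\langle\Lambda\rangle ,
\eeq
where $\langle\Lambda\rangle$ is the time average of $\Lambda$ \cite{Motter}. Motter and Saa \cite{MS} extended this law to a class of unbounded orbits, covering boosts and rotating frames. They required nearby orbits to stay at bounded distance, the Jacobian to be bounded, and $\Lambda$ to be positive with a finite positive mean. They found the problem ill-posed for Rindler observers. Gelfert and Motter \cite{GM} treated entropies and dimensions as well. In all of this work the observers follow one sequence of states and label it differently. For a field the states themselves differ, because simultaneity is relative, and there is no factor $\Lambda$ to average.

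Two lines of work bear on this difficulty. For perturbations of a homogeneous equilibrium, Gavassino showed that causality makes stability frame independent \cite{Gav22} and, under a symmetry assumption, bounded the relaxation rates in boosted frames \cite{Gav26}. These results do not address chaotic backgrounds. For spacetime chaos in one dimension, Lepri, Politi, and Torcini \cite{LPT} conjectured that the spectra in all tilted frames derive from one {\it entropy potential}, and inferred that the entropy density is frame independent. They derived the potential in simple cases and tested it numerically.

In this Letter, we prove that such a potential exists for relativistic fields in any dimension, with infinitely many degrees of freedom per unit volume, and we use it to answer three questions. The first is how the Lyapunov spectrum changes under a boost. The answer contains the Lorentz case of Eq.~(\ref{old}) and yields an invariant number, where Eq.~(\ref{old}) yields an invariant sign. The second is what noninertial observers measure. We show that they find the same number, even in the presence of a horizon. The third is whether the spectra in different frames obey any further relation. We show that they obey none that survives taking limits.

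To state the principal result, set $c=1$ in Minkowski spacetime of dimension $1+d$. Let $\C$ be the open cone of covectors with $k_0>|{\bf k}|$. An inertial observer is a unit covector $n\in\C$, with time coordinate $t=n\cdot x$. Let $Pu=f$ be the equations of motion linearized about a background solution, with a source $f$ added, and let $G$ be the retarded solution operator. We use $L^2$ norms and write $G_{BA}=1_BG1_A$ for the response in $B$ to sources in $A$. The causal future and past of $A$ are $J^\pm(A)$. We assume the following, with constants independent of the background.

({\it i}) {\it Causality and local boundedness.} $G_{BA}=0$ if $B$ does not meet $J^+(A)$, and $\|G_{BA}\|$ is bounded in terms of the Euclidean diameter of $A\cup B$.

({\it ii}) {\it Local evolution.} For each smooth function $\theta$ there is a multiplication operator $M_\theta$, supported in the support of $d\theta$ and bounded in terms of the first two derivatives of $\theta$, such that
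\beq\label{huy}
G_{BA}=1_B\,G\,M_\theta\,G\,1_A
\eeq
whenever $\theta=0$ on $A$ and $\theta=1$ near $B$.

({\it iii}) {\it Homogeneity.} $G$ depends measurably on a background drawn from an ensemble that is invariant and ergodic under spacetime translations. Averages are denoted by $\E$. The ensemble need not be boost invariant or mixing.

In the coordinates of an observer $n$, consider the {\it block}
\beq\label{block}
A=[0,1)\times[0,L)^d,\qquad B=[T,T+1)\times\mathbb{R}^d .
\eeq
The finite-time LEs of this observer are $\lambda_i=T^{-1}\log\sigma_i$, where $\sigma_1\ge\sigma_2\ge\dots$ are the singular values of $G_{BA}$, defined by min--max. We let $T\to\infty$ and $L/T\to\infty$. This is the wide-window limit of the open-system spectrum of Cipriani and Politi \cite{CP}, and it needs no periodic box, which would single out a frame.

{\it Theorem 1. Under conditions (i--iii) there is a convex function $\Phi$ of covectors, with values in $[0,\infty]$, such that every inertial observer $n$ finds}
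\beq\label{main}
\frac1{L^d}\sum_i(\lambda_i-s)_+\longrightarrow\Phi(sn).
\eeq
{\it The convergence is in $L^1$ for $s>s_n=\inf\{s:\Phi(sn)<\infty\}$, and the mean diverges for $s<s_n$. Moreover, $\Phi(k+q)\le\Phi(k)$ for $q\in\overline\C$, $\Phi(k+\epsilon n)\to\Phi(k)$ as $\epsilon\downarrow0$, and $\Phi(sn)=0$ for large $s$.}

Here $y_+=\max(y,0)$. Taking difference quotients in Eq.~(\ref{main}) shows that the number of LEs above $s>s_n$ per unit volume is $-d\Phi(sn)/ds$, wherever the derivative exists. Letting $s\downarrow0$ shows that the sum of the positive LEs per unit volume is
\beq
h=\Phi(0)
\eeq
for every inertial observer. In particular, they all agree on the criterion $h>0$ for chaos.

We first note that conditions ({\it i}) and ({\it ii}) hold for three classes of systems. The first consists of wave systems $\Box\phi+b^\mu\partial_\mu\phi+U\phi=f$ with bounded matrix coefficients, where $\Box=\partial_t^2-\nabla^2$ and $u=(\phi,\partial\phi)$. The second consists of symmetric hyperbolic systems $\alpha^\mu\partial_\mu u+Uu=f$ with $U$ bounded, $\alpha^\mu$ bounded and Lipschitz, and $\alpha^\mu n_\mu$ uniformly positive for each $n$. The third consists of worldlines, or periodic networks of causal segments with linear rules at the vertices, that carry linear differential equations with bounded coefficients. For these, $L^2$ refers to time along the lines. In each class ({\it i}) is the standard energy estimate \cite{Friedrichs}. For ({\it ii}), observe that $\theta f=0$ implies $P(\theta u)=[P,\theta]u$, with $\phi$ in place of $u$ in the first class. The commutator is a multiplication operator $M_\theta$ acting on $u$, so Eq.~(\ref{huy}) follows from uniqueness of the retarded solution.

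In these classes the layers in Eq.~(\ref{block}) are only a convenience. A source in a layer produces Cauchy data on its upper face. Conversely, data on its lower face, with solution $u$, are reproduced above the layer by the source $M_\theta u$. Similar maps relate the solution in $B$ to data on the faces of $B$. Hence $G_{BA}$ and the usual propagator of Cauchy data in the energy norm factor through each other, up to bounded operators and bounded changes of $T$ and $L$. They have the same limit (\ref{main}).

Our main tool is the largest logarithmic volume expansion of a bounded operator $Q$,
\[
H(Q)=\sum_i(\log\sigma_i)_+=\sup_{p\ge0}\log\|\wedge^pQ\|\in[0,\infty],
\]
where compactness is not required \cite{Temam}. It satisfies
\begin{align}
H(QQ')&\le H(Q)+H(Q'), & H(XQY)&\le H(\|X\|\|Y\|Q),\nonumber\\
H(Q\oplus Q')&=H(Q)+H(Q'), & H(Q+Q')&\le H(2Q)+H(2Q').\label{rules}
\end{align}
The last rule holds because $Q+Q'$ is $Q\oplus Q'$ composed with two maps of norm $\sqrt2$.

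For any covector $k$, put $G^k=e^{-k\cdot x}Ge^{k\cdot x}$. It also satisfies Eq.~(\ref{huy}). For bounded $A,B$ and $\kappa>0$, the function $k\mapsto H(\kappa G^k_{BA})$ is {\it convex}. Indeed, $\wedge^pG^k_{BA}$ is entire in complex $k$ and its norm does not depend on ${\rm Im}\,k$, so the three-lines theorem makes the logarithm of that norm convex. For the block (\ref{block}) we write
\[
Z_n(k;T,L)=H(G^k_{BA}),\qquad z_n(k;T,L)=\E Z_n(k;T,L)/(TL^d).
\]
Since $A$ and $B$ are then separated by a time of at least $T-1$, we have, for $\epsilon\ge0$,
\beq\label{shift}
H(\kappa G^{k+\epsilon n}_{BA})\le H(\kappa e^{-\epsilon(T-1)}G^k_{BA}).
\eeq

{\bf Tiling estimate.}
The expansion across any region can be bounded using the blocks of one observer. The difficulty is that even a thin boundary layer of a field can have $H=\infty$, so boundary terms cannot be discarded by counting degrees of freedom. We collect them instead into a constant factor inside $H$.

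{\it Lemma. Fix $n$ and $\delta>0$. There is $T_*$ such that, for any $k$ and any $L_0\ge T_0\ge T_*$, there are constants $C$ and $r$ with}
\beq\label{tile}
H\big(C^{-1}G^{k+\delta n}_{BA}\big)\le\frac1{T_0L_0^d}\int_{D_r}Z^x_n(k;T_0,L_0)\,dx
\eeq
{\it for all bounded $A,B$ and all backgrounds. Here $D_r$ is the $r$-neighborhood of $D=J^+(\bar A)\cap J^-(\bar B)$, and $Z_n^x$ refers to the block translated by $x$. In addition, for each $k$ and all large $\delta$, $G^{k+\delta n}$ is bounded on $L^2$ of the whole spacetime, uniformly in the background.}

{\it Proof.} Let $W=G^{k+\delta n}$ and $T_0\ge2$, and define
\[
I_j=\{(j-1)T_0\le t<jT_0\},\qquad S_j=\{jT_0\le t<jT_0+1\}.
\]
Let $\theta_j$ be translates of one smooth function of $t$, with $\theta_j$ rising from 0 to 1 in the interior of $S_j$. Put $M_j=1_DM_{\theta_j}$, so that $\|M_j\|\le C_0$ with $C_0$ depending only on $n$. For $l\ge j+2$, repeated use of Eq.~(\ref{huy}) gives
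\[
1_{B\cap I_l}W1_{A\cap I_j}=1_{B\cap I_l}\,WM_{l-2}\,WM_{l-3}\cdots WM_j\,W1_{A\cap I_j}.
\]
The cutoffs $1_D$ are allowed because, by causality, only events in $D$ can relay a signal from $A$ to $B$.

On the finite direct sum $\bigoplus_jL^2(S_j\cap D)$, let $K_j=M_{j+1}W$ map component $j$ to component $j+1$, and let $K=\sum_jK_j$. Summing the last identity over $j$ and $l$ yields
\beq\label{res}
W_{BA}=W_0+X(1-K)^{-1}Y,
\eeq
where
\[
W_0=\sum_j1_{B\cap(I_j\cup I_{j+1})}W1_{A\cap I_j},\quad
(Yf)_j=M_jW1_{A\cap I_j}f,\quad
Xg=\sum_j1_{B\cap I_{j+2}}Wg_j .
\]
These three operators have a finite range in time, and therefore in space. By ({\it i}), their norms are at most a constant $C_1$ independent of $A$, $B$, and the background.

We claim that
\beq\label{cascade}
H\big(\tfrac12(1-K)^{-1}\big)\le\sum_jH(2K_j).
\eeq
To see this, write $(1-K)^{-1}=\cdots(1+K_{j+1})(1+K_j)\cdots$ and introduce the norms
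\[
|g|_j^2=\sum_{i<j}\|g_i\|^2+2\|g_j\|^2+4\sum_{i>j}\|g_i\|^2 .
\]
From $\|g_{j+1}+K_jg_j\|^2\le2\|g_{j+1}\|^2+2\|K_jg_j\|^2$ we obtain
\[
|(1+K_j)g|_{j+1}^2\le\|2K_jg_j\|^2+\big(|g|_j^2-\|g_j\|^2\big).
\]
Thus $1+K_j$, as a map from $|\cdot|_j$ to $|\cdot|_{j+1}$, is dominated by an isometry followed by $2K_j\oplus1$. Its value of $H$ is at most $H(2K_j)$. All of these norms lie between $\|g\|$ and $2\|g\|$, so Eq.~(\ref{cascade}) follows from the product rule in (\ref{rules}).

Next, divide $S_j$ into translates $\beta$ of $[0,1)\times[0,L_0)^d$. Since $L_0\ge T_0$, the causal futures of these boxes cover each point of $S_{j+1}$ at most $c_d$ times, with $c_d$ depending only on $d$. Equations (\ref{rules}) and (\ref{shift}) then give
\beq\label{boxes}
H(2K_j)\le\sum_{\beta\cap D\ne\emptyset}H\big(2C_0c_d^{1/2}e^{-\delta(T_0-1)}\,G^k_{S_{j+1}\beta}\big).
\eeq
Choose $T_*\ge2$ so that the prefactor is at most 1 for $T_0\ge T_*$, and let $C=\max(2C_1,4C_1^2)$. By Eqs.~(\ref{res})--(\ref{boxes}), $H(C^{-1}W_{BA})$ is at most the sum of $Z_n^x(k;T_0,L_0)$ over the corners $x$ of the boxes that meet $D$. This holds for every position of the grid. Averaging over that position gives Eq.~(\ref{tile}), with $r$ the diameter of a box.

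Finally, for $T_0=L_0=2$ the same decomposition shows that $\|K\|\le C(k)e^{-\delta}$. For large $\delta$, Eq.~(\ref{res}) therefore bounds $\|W_{BA}\|$ independently of $A$ and $B$. $\blacksquare$

{\bf Lorentz transformations.}
We now prove Theorem 1. For each observer define
\[
\underline z_n(k)=\liminf_{T\to\infty}\ \inf_{L\ge T}z_n(k;T,L),\qquad
\Phi_n(k)=\lim_{\epsilon\downarrow0}\underline z_n(k+\epsilon n).
\]
By Eq.~(\ref{shift}), $\underline z_n(k+\epsilon n)$ is nonincreasing in $\epsilon$. Hence the limit exists, $\Phi_n(k)\le\underline z_n(k)$, and $\Phi_n(k+\epsilon n)$ increases to $\Phi_n(k)$ as $\epsilon\downarrow0$.

Suppose that the rescaled sets $A_R/R$ and $B_R/R$ eventually lie in every neighborhood of compact sets $A$ and $B$, respectively. If $\Phi_n(k)<\infty$, then for every $\epsilon>0$
\beq\label{upper}
\limsup_{R\to\infty}R^{-1-d}\,\E H\big(e^{-\epsilon R}G^k_{B_RA_R}\big)\le\Phi_n(k)\,|J^+(A)\cap J^-(B)|,
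\eeq
where $|\cdot|$ is the spacetime volume. To prove this, choose $\delta$ so small that replacing $G^k$ by $G^{k+2\delta n}$ costs a factor of at most $e^{\epsilon R/2}$ on these sets. Apply the Lemma with $k+\delta n$ in place of $k$, using a block for which $z_n(k+\delta n;T_0,L_0)$ exceeds $\Phi_n(k)$ by an arbitrarily small amount. The remaining factor $e^{-\epsilon R/2}$ absorbs $C$. The set $D_r/R$ eventually lies in every neighborhood of the compact set $J^+(A)\cap J^-(B)$, and Eq.~(\ref{upper}) follows on averaging Eq.~(\ref{tile}).

Now apply Eq.~(\ref{upper}) to the block of another observer $m$, with $T=R$, $L=\ell R$, and $B$ restricted to $J^+(\bar A)$. Lorentz transformations preserve volume, so the volume on the right is at most $(\ell+2)^d$. Together with Eq.~(\ref{shift}) for $m$, this gives
\[
\underline z_m(k+\epsilon m)\le(1+2/\ell)^d\,\Phi_n(k).
\]
Letting $\ell\to\infty$ and $\epsilon\downarrow0$, we obtain $\Phi_m\le\Phi_n$. By symmetry, all of these functions coincide, and we call the common function $\Phi$. Every $q\in\C$ is a positive multiple of some observer, so $\Phi(k+q)\le\Phi(k)$. For null $q$, apply this to $q+\epsilon n$ and let $\epsilon\downarrow0$. The last assertion of the Lemma and Eq.~(\ref{shift}) show that $\Phi(sn)=0$ for large $s$.

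Consider next any sequence with $T\to\infty$ and $L/T\to\infty$. For the block (\ref{block}), $D_r$ lies in a box of volume $(1+o(1))TL^d$. Apply the Lemma with $k+\epsilon n/3$ in place of $k$ and with $\delta=\epsilon/3$, and use the remaining $\epsilon n/3$ to absorb $C$ through Eq.~(\ref{shift}). The mean ergodic theorem, applied to the right side of Eq.~(\ref{tile}), gives the second of the two statements
\beq\label{two}
\liminf z_n(k;T,L)\ge\Phi(k),\qquad
\E\left(\frac{Z_n(k+\epsilon n;T,L)}{TL^d}-\Phi(k)\right)_+\to0 ,
\eeq
provided that $\Phi(k)<\infty$. The first holds by definition. If $k=\mu k_1+(1-\mu)k_2$ with $0<\mu<1$, then Eq.~(\ref{two}) and the convexity of $z_n$ give $\Phi(k+\epsilon n)\le\mu\Phi(k_1)+(1-\mu)\Phi(k_2)$. Letting $\epsilon\downarrow0$ shows that $\Phi$ is convex.

The left side of Eq.~(\ref{main}) equals $H(e^{-sT}G_{BA})/(TL^d)$, and for large $T$
\[
Z_n((s+\epsilon)n;T,L)\le H(e^{-sT}G_{BA})\le Z_n((s-\epsilon)n;T,L).
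\]
By Eq.~(\ref{two}), the lower limit of its mean is at least $\Phi(sn)$. For $s>s_n$ and small $\epsilon$, its mean excess over $\Phi((s-2\epsilon)n)$ tends to zero. A convex function is continuous on an open interval where it is finite, so these two facts give convergence in $L^1$. This completes the proof of Theorem 1. $\blacksquare$

The same use of the Lemma, with a fixed block, bounds the potential by a finite-size quantity:
\beq\label{finite}
\Phi(k+\delta n)\le z_n(k;T_0,L_0)\qquad(L_0\ge T_0\ge T_*).
\eeq
It implies that {\it $\Phi$ is finite on $\C$ for $\Box\phi+U\phi=f$ with $U$ bounded}. This case includes the linearization of a semilinear wave equation about any bounded background. Indeed, let $G_0$ be the response of $\Box+1$, so that $Gf=G_0f-G_0(U-1)\phi$. On a block, the first term is bounded independently of $T_0$ by energy conservation. The second factors through the compact embedding of $H^1$ in $L^2$ on a cube, with bounds uniform in the background. For $s>0$ and a fixed large $T_0=L_0$, the number and size of the singular values of $G^{sn}_{BA}$ that exceed 1 are therefore uniformly bounded. Hence $z_n(sn;T_0,L_0)<\infty$, and Eq.~(\ref{finite}) applies with any $\delta>0$.

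To recover Eq.~(\ref{old}), consider an array of worldlines of density $\rho$. Let each carry an independent, bounded, ergodic solution of Eq.~(\ref{DS}) with LEs $\lambda_i$, and let each stay within a bounded distance of a line with direction $V=(1,\bar{\bf v})$. Then $G$ is a direct sum over the worldlines, and on each of them $e^{-k\cdot x}$ is proportional to $e^{-(k\cdot V)t}$ up to bounded factors. The multiplicative ergodic theorem \cite{Oseledec} gives
\beq\label{dust}
\Phi(k)=\rho\sum_i(\lambda_i-k\cdot V)_+ .
\eeq
The observer $n$ thus finds the exponents $\lambda_i/(n\cdot V)$, and $n\cdot V$ is precisely $\langle\Lambda\rangle$. Their density is multiplied by the same factor $n\cdot V$, which explains why $h$ does not change. For two arrays with different $V$ the potentials add, and no single factor relates the spectra.

Theorem 1 also limits how much a spectrum can change. If $m$ and $n$ have relative rapidity $\eta$, then $e^\eta n-m$ and $m-e^{-\eta}n$ lie in $\overline\C$. Therefore
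\beq\label{doppler}
\Phi(e^\eta sn)\le\Phi(sm)\le\Phi(e^{-\eta}sn)\qquad(s\ge0).
\eeq
In particular, the upper edge of the spectrum, $\lambda_n^{\max}=\inf\{s\ge0:\Phi(sn)=0\}$, satisfies $e^{-\eta}\lambda_n^{\max}\le\lambda_m^{\max}\le e^\eta\lambda_n^{\max}$. Both Doppler bounds are attained by Eq.~(\ref{dust}) with $V$ null. If $n_\pm$ move with opposite velocities relative to $n$, with Lorentz factor $\gamma$, then $n_++n_-=2\gamma n$ and convexity gives
\beq
\Phi(\gamma sn)\le\tfrac12\left[\Phi(sn_+)+\Phi(sn_-)\right].
\eeq
At least one of the moving observers thus finds $\lambda^{\max}\ge\lambda_n^{\max}/\gamma$. Ordinary time dilation is the extreme case.

{\bf Rindler and other noninertial frames.}
A general frame compares states on slices that need not be flat or parallel. In the coordinates of an inertial observer $n$, let $\Sigma_1$ and $\Sigma_2$ be the graphs of bounded 1-Lipschitz functions $g_1\le g_2$ on $\mathbb{R}^d$. Call the part of $\Sigma_1$ over a compact set $S$ the {\it patch}. Among the events between the two slices, let $\Omega_+$ be the volume of those that the patch can influence. Let $\Omega_-$ be the volume of those that the closure of the rest of $\Sigma_1$ cannot influence. We assume that $\Omega_->0$.

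We enlarge this geometry by a factor $R$. More generally, we allow any 1-Lipschitz functions $g_1^R\le g_2^R$ with $g_i^R(R{\bf x})/R\to g_i({\bf x})$ locally uniformly. Let $A_R$ be the layer of unit thickness below the first slice and over $RS$, and let $B_R$ be the layer of unit thickness above the second. Define
\[
\mathcal H^+(k)=\lim_{\epsilon\downarrow0}\limsup_{R\to\infty}R^{-1-d}\,\E H\big(e^{-\epsilon R}G^k_{B_RA_R}\big),
\]
and define $\mathcal H^-(k)$ with the lower limit in $R$. For $k=0$ these quantities sum the logarithms of all exponentially large stretching factors between the slices.

{\it Theorem 2. Assume conditions (i--iii), and let $\Phi$ be finite on $k+\C$. Then}
\beq\label{vol}
\Omega_-\Phi(k)\le\mathcal H^-(k)\le\mathcal H^+(k)\le\Omega_+\Phi(k).
\eeq

{\it Proof.} Fix $a>\sup|g_i|$. A causal curve that has risen above a 1-Lipschitz graph stays above it, so for large $R$ only the part of the rescaled slices over the $2a$-neighborhood of $S$ matters. The upper bound then follows from Eq.~(\ref{upper}).

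For the lower bound we embed many copies of the geometry in a flat block, whose expansion is known, and subtract the largest possible contribution of everything else. First replace each $g_i$ by $\max\{-w,\min(g_i,w)\}$, where $w=(\ell/2-|{\bf x}|)_+$, and modify $g_i^R$ in the same way at scale $R$. For large $\ell$ this changes neither $G_{B_RA_R}$ nor $\Omega_-$, and the new functions vanish outside a cube of side $\ell$. Extend them periodically.

Take a flat block $A^\flat,B^\flat$ that runs from $t=-aR$ to $t=aR$, and whose base consists of $N^d$ period cells. Let $E_1$ and $E_2$ be the unit layers below the first periodic slice and above the second, restricted to the causal future of $A^\flat$. Mollifying the indicator of the region above the middle of each layer, on the scale $1/4$, gives step functions $\theta_1,\theta_2$ with uniformly bounded derivatives. Two uses of Eq.~(\ref{huy}) yield
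\[
G^q_{B^\flat A^\flat}=G^q_{B^\flat E_2}\,M_{\theta_2}\,G^q_{E_2E_1}\,M_{\theta_1}\,G^q_{E_1A^\flat},
\qquad q=k+\delta n,\quad\delta>0 .
\]
Let $E'$ be $E_1$ with the $N^d$ copies of $A_R$ removed. The middle factor is $G^q_{E_2E'}$ plus a direct sum of $N^d$ translates of $G^q_{B_RA_R}$. Write $\mathcal E(Q)=R^{-1-d}\E H(e^{-\epsilon R}Q)$. For large $R$, Eq.~(\ref{rules}) and homogeneity give
\beq\label{split}
\mathcal E\big(e^{-3\epsilon R}G^q_{B^\flat A^\flat}\big)\le
\mathcal E\big(G^q_{E_1A^\flat}\big)+\mathcal E\big(G^q_{E_2E'}\big)+\mathcal E\big(G^q_{B^\flat E_2}\big)
+N^d\,\mathcal E\big(G^q_{B_RA_R}\big).
\eeq

By Eq.~(\ref{shift}) and the definition of $\Phi$, the lower limit of the left side is at least $2a(N\ell)^d\,\Phi(q+3\epsilon n/a)$. We bound the first three terms on the right by Eq.~(\ref{upper}). Their rescaled causal regions lie below, between, and above the slices, respectively, and all lie in the future of the base up to time $a$. The second avoids the $N^d$ regions of volume $\Omega_-$. Their total volume is therefore at most $2a(N\ell+4a)^d-N^d\Omega_-$. Dividing Eq.~(\ref{split}) by $N^d$ and letting first $R$ and then $N$ tend to infinity, we find
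\[
\liminf_{R\to\infty}\mathcal E\big(G^q_{B_RA_R}\big)\ge\Omega_-\Phi(q)-2a\ell^d\left[\Phi(q)-\Phi(q+3\epsilon n/a)\right].
\]
Since $\Phi(q)$ is finite, the bracket vanishes as $\epsilon\downarrow0$. Hence $\mathcal H^-(q)\ge\Omega_-\Phi(q)$.

It remains to remove $\delta$. The function $\delta\mapsto H(e^{-\epsilon R}G^{k+\delta n}_{B_RA_R})$ is convex and nonnegative. By the last assertion of the Lemma, it vanishes at a fixed large $\delta_0$ once $R$ is large. It is thus nonincreasing on $[0,\delta_0]$, which gives $\mathcal H^-(k)\ge\Omega_-\Phi(k+\delta n)$. Letting $\delta\downarrow0$ completes the proof. $\blacksquare$

For $k=0$, the hypothesis holds for the semilinear wave equations considered above. Theorem 2 then says that the expansion between {\it any} two such slices is extensive if and only if $h>0$. When the patch is wide compared with the separation of the slices, $\Omega_+/\Omega_-$ is close to 1, and the expansion per unit spacetime volume is $h$. No mean rate $\langle\Lambda\rangle$ has to exist.

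The Rindler slices are the half-planes $t=x^1\tanh\chi$, $x^1>0$. Take $\chi=0$ and $\chi=\Delta$, with the patch $0<\xi_1\le x^1\le\xi_2$ over a transverse cube of area $\mathcal A$. The region that the patch influences between these slices is bounded and lies inside the Rindler wedge, so the slices may be flattened outside it. Equation (\ref{vol}) applies for every $\Delta>0$, and as $\Delta\to0$
\[
\Omega_\pm=\tfrac12\Delta\,(\xi_2^2-\xi_1^2)\,\mathcal A\,[1+O(\Delta)].
\]
The leading term is the integral of proper time over proper volume for the accelerated observers. They therefore measure the same rate $h$ as inertial observers. This does not conflict with the ill-posedness found in Ref.~\cite{MS}. A bounded orbit leaves the wedge in a finite time, whereas a homogeneous field fills arbitrarily large regions inside it.

The whole spectrum is determined when the frame has a mean rate. Let its time function have spacelike level sets and satisfy $\tau(x)=q\cdot x+o(|x|)$ with $q\in\C$. After rescaling, the slices $\tau=0$ and $\tau=R$ converge to parallel planes, and the weight $e^{-sq\cdot x}$ equals $e^{-s\tau+o(R)}$ on the relevant parts of them. If $\Phi$ is finite on $sq+\C$, Theorem 2 with $k=sq$ and increasingly wide patches shows that $\sum_i(\log\sigma_i-sR)_+$ has mean density $\Phi(sq)$ per unit spacetime volume, in the sense of the limits defining $\mathcal H^\pm$. The mean gradient $q=\langle d\tau\rangle$ thus takes over the role of $\langle\Lambda\rangle$. Changes of norm by factors $e^{o(R)}$ do not affect $\mathcal H^\pm$, so the Jacobian acting on the perturbations need not be bounded.

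{\bf Completeness of the law.}
The properties of $\Phi$ in Theorem 1 essentially exhaust the relations between frames.

{\it Theorem 3. Every finite, nonnegative, convex function $\Psi$ of covectors that is nonincreasing along $\C$ is a locally uniform limit of potentials of systems satisfying (i--iii).}

{\it Proof.} On a compact set, $\Psi$ is uniformly approximated by $\max_i(\alpha_i-k\cdot V_i)_+$, a maximum over finitely many supporting affine functions. Monotonicity makes each $V_i$ future causal or zero. After a small perturbation, the $V_i=j_i/\nu$ are distinct and future timelike, with $j_i\in\mathbb{Z}^{1+d}$ and $\nu$ a positive integer.

For a multiple $b$ of $\nu$, build a network on a uniformly random translate of $b\mathbb{Z}^{1+d}$, with an edge from each vertex $x$ to each $x+bj_i$. Signals are constant along the edges. A vertex adds its incoming signals and sends the sum along edge $i$, multiplied by $e^{b\nu\alpha_i}$. There are finitely many signals per unit volume, so $\Phi$ is finite and continuous. By Eq.~(\ref{two}), we may compute it by letting $L\to\infty$ first.

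A spatial Fourier transform turns the weighted propagator over one lattice step into a matrix $\mathsf B(\boldsymbol\xi)$. Every cycle of the propagation passes through a vertex, so
\[
\det[1-\zeta_0\mathsf B(\boldsymbol\xi)]=p(\zeta_0,e^{-i\boldsymbol\xi}),\qquad
p(\zeta)=1-\sum_ie^{b\nu(\alpha_i-k\cdot V_i)}\zeta^{j_i}.
\]
By the Szeg\H{o} theorem for block Toeplitz matrices \cite{Tilli}, the value of $H$ per site after $l$ steps tends to the average of $H(\mathsf B^l)$ over $\boldsymbol\xi$. The spectral radius formula for exterior powers shows that $l^{-1}H(\mathsf B^l)$ converges, boundedly, to the sum of $(\log|\beta|)_+$ over the eigenvalues $\beta$ of $\mathsf B$. Jensen's formula then gives $\Phi(k)=b^{-1-d}\,{\rm m}(p)$, where ${\rm m}(p)$ is the average of $\log|p|$ over the unit torus.

By Mahler's inequalities \cite{Mahler}, ${\rm m}(p)$ differs from the logarithm of the largest modulus of a coefficient of $p$ by at most a constant depending only on the $j_i$. The direct sum of $b^d/\nu$ copies of the network therefore has the potential $\max_i(\alpha_i-k\cdot V_i)_++O(1/b)$, uniformly in $k$. $\blacksquare$

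The ingredients of this construction are classical. The quantity ${\rm m}(p)$ is the entropy of an algebraic lattice system when $p$ has integer coefficients \cite{LSW}, and as a function of $k$ it is a Ronkin function \cite{PR}.

{\bf Generalization and discussion.}
The three theorems replace the factor $\langle\Lambda\rangle$ by a function on covectors. An observer selects a ray in its domain, and all of these rays meet at the origin, where the function takes the invariant value $h$. The proofs use the equations of motion only through conditions ({\it i}) and ({\it ii}), so they apply equally to coupled fields and particles that satisfy these conditions. Causality cannot be omitted, since acausal equations can be stable in one frame and unstable in another \cite{Gav22}.

Theorem 1 establishes the entropy potential proposed in Ref.~\cite{LPT} for the inertial frames of causal systems and for the open-system spectrum. It does not cover the evolution along spatial directions that is also considered there. The sum in Eq.~(\ref{main}) was studied numerically in Ref.~\cite{CP}. Within one fixed frame, large-volume limits have a longer history, including bounds on extensive spectra \cite{Ruelle}, subadditive constructions of the entropy per unit length \cite{CE}, and Lyapunov distributions in von Neumann algebras \cite{BHL}. What is added here is the comparison between frames, together with the volume law (\ref{vol}) and the converse in Theorem 3.

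The results have definite limits. Spacetime is flat, and the coefficients of the linearized equations are bounded. We do not prove that the spectrum (\ref{main}) equals the one obtained by letting $T\to\infty$ first in a periodic box. The spectrum counts exponents that occur with positive density, so isolated faster modes do not contribute to $\lambda_n^{\max}$. Finally, $h$ may be infinite, and identifying it with the Kolmogorov--Sinai entropy density requires a Pesin formula, which we neither assume nor prove. Within these limits, relativistic observers agree both on whether an extended system is chaotic and on its total rate of expansion per unit spacetime volume.

\end{document}
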